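# Universal attacks against unrestricted detectors: the price of not knowing the sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tondi, Merhav and Barni found an attack on binary hypothesis testing that is optimal up to a factor $(n+1)^{k(k-1)}$ and does not depend on the sources. Here $n$ is the sequence length and $k$ the alphabet size. Their theorem assumes memoryless sources, a permutation-invariant distortion, and a detector that sees only the type.

We construct universal attacks that are near-maximin without any of these assumptions, and we determine the optimal loss. For memoryless sources and the worst distortion constraint, it is $\Theta(n^{(k-1)^2/k})$ for $k\ge3$ and $\Theta(\sqrt{n\log n})$ for $k=2$. For order-$r$ Markov sources with transition probabilities bounded below, it is $\Theta(n^{k^r(k-1)/2})$. A single attack attains the optimal error exponent for all hidden Markov sources at once.

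## 1. The game and previous results

Let $X$ and $Y$ be finite sets. A *constraint* $B$ assigns to each $x\in X$ nonempty sets $B_0(x),B_1(x)\subseteq Y$. An *attack* is a pair of channels $A=(A_0,A_1)$, with $A_i(\cdot|x)$ supported on $B_i(x)$.

Under hypothesis $i$, the input has law $P_i$ and the defender sees the output of $A_i$. A *detector* is any function $\varphi:Y\to[0,1]$, giving the probability of deciding 1. The error probabilities are
$$\alpha(\varphi,A)=\sum_y (P_0A_0)(y)\varphi(y),\qquad \beta(\varphi,A)=\sum_y (P_1A_1)(y)(1-\varphi(y)).$$

An *instance* is $\mu=(\mu_0,\mu_1)=(\gamma_0P_0,\gamma_1P_1)$ with arbitrary weights $\gamma_i\ge0$. Its payoff is $\mathcal E(\varphi,A;\mu)=\gamma_0\alpha+\gamma_1\beta$. Put
$$R(A;\mu)=\min_\varphi\mathcal E(\varphi,A;\mu)=\sum_y\min\{(\mu_0A_0)(y),(\mu_1A_1)(y)\},$$
$$V(\mu)=\min_\varphi\max_A\mathcal E(\varphi,A;\mu).$$
By the minimax theorem, $V(\mu)=\max_AR(A;\mu)$. This is what an attacker who knows the instance can guarantee.

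Let $\mathcal P_0,\mathcal P_1$ be nonempty families of laws on $X$. An attack $A$ has *loss* $\rho$ if
$$R(A;\mu)\ge V(\mu)/\rho\qquad\text{for all }P_i\in\mathcal P_i\text{ and all }\gamma_i\ge0. \tag{1}$$
The detector in (1) is unrestricted and may depend on the sources and on $A$. If $\varphi^*$ is a minimax detector, neither player can improve on $(\varphi^*,A)$ by more than a factor $\rho$. A subexponential loss therefore preserves the exponent of the game.

Let $\rho(\mathcal P_0,\mathcal P_1;B)$ be the least possible loss, and let
$$\rho^*(\mathcal P)=\sup_{Y,B}\rho(\mathcal P,\mathcal P;B).$$

**The best previous universal attack.** Let $X=Y=\Sigma^n$ with $|\Sigma|=k\ge2$. Let $B_i(x)=\{y:\delta(x,y)\le n\Delta_i\}$, where the distortion $\delta$ is permutation invariant. Theorem 1 of Tondi, Merhav and Barni [1] gives an attack $A^\circ$ such that
$$\mathcal E(\varphi,A^\circ;\mu)\ge (n+1)^{-k(k-1)}\max_A\mathcal E(\varphi,A;\mu) \tag{2}$$
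for all memoryless sources and all detectors that depend only on the type of $y$. This property is called *dominance*.

The output laws of $A^\circ$ are exchangeable, so it has a type-based best response. Hence (2) also gives loss $(n+1)^{k(k-1)}$ in that setting. I know of no better published bound. Markov sources and detectors beyond first-order statistics are listed as future work in [1]. The surrounding theory is surveyed in [2].

**Known sources.** For general constraints and unrestricted detectors, the value and equilibria were characterized through optimal transport by Bhagoji, Cullina and Mittal [3] and by Pydi and Jog [4]. This is related to the least favorable distributions of Huber and Strassen [5]. Recent work gives error exponents [6] and sample complexities [7] under adversarial contamination. The attacks in these works depend on $P_0$ and $P_1$.

## 2. New results

Logarithms are natural, and $n$ is large in asymptotic statements. Constants may depend on fixed model parameters, such as $k,r,\varepsilon$. They never depend on $n$ or on the instance. In upper bounds they also do not depend on the constraint.

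For $H\in(1,\infty]$, call $w:X\to[0,\infty)$ *$H$-balanced* if any two of its nonzero values have ratio at most $H$. Let $\kappa_H(\mathcal P)$ be the least $\kappa$ with the following property. For every $H$-balanced $w$ there is $\chi:X\to[0,\infty)$ such that
$$\sum_x\chi(x)\le\kappa,\qquad \max_xw(x)P(x)\le\sum_x\chi(x)w(x)P(x)\quad\text{for all }P\in\mathcal P. \tag{3}$$
Clearly $1\le\kappa_H\le\kappa_\infty\le|X|$. This quantity involves neither the constraint nor the other hypothesis.

**Theorem 1.** For all families, all constraints and all $H\in(1,\infty]$,
$$\rho(\mathcal P_0,\mathcal P_1;B)\le\Big(1+\frac{2|X|}{H-1}\Big)\big(\kappa_H(\mathcal P_0)+\kappa_H(\mathcal P_1)\big).$$

The two complexities add rather than multiply, which is what makes the bounds below sharp. On $X=\Sigma^n$, consider three families:

- $\mathcal M_n$ consists of all memoryless sources.
- $\mathcal M_n^{r,\varepsilon}$, for $r\ge0$ and $0<\varepsilon<1/k$, consists of the order-$r$ Markov sources with a fixed initial context and all transition probabilities at least $\varepsilon$.
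- $\mathcal H_n^s$ consists of all hidden Markov sources with $s$ states, $P(x)=\sum_{z_0,\dots,z_n}\pi(z_0)\prod_iW(x_i,z_i|z_{i-1})$. No positivity or ergodicity is assumed.

**Theorem 2.**

(a) $\rho^*(\mathcal M_n)=\Theta(n^{(k-1)^2/k})$ for $k\ge3$, and $\rho^*(\mathcal M_n)=\Theta(\sqrt{n\log n})$ for $k=2$.

(b) $\rho^*(\mathcal M_n^{r,\varepsilon})=\Theta(n^{d/2})$, where $d=k^r(k-1)$. The upper bound holds for every regular $d$-parameter family, as defined in Section 4.3.

(c) For $r=0$, the order $n^{(k-1)/2}$ in (b) is already necessary in the model of [1], for a permutation-invariant metric and $\Delta_0=\Delta_1$. For Hamming distortion with $\Delta_0=0<\Delta_1$, the least loss is $\Omega((n/\log n)^{(k-1)/2})$.

(d) Every family satisfies $\rho^*(\mathcal P)\le2\dim\operatorname{span}\mathcal P$. In particular, $\rho^*(\mathcal H^s_n)\le2s(n+1)^{ks^2}$.

The next statement strengthens Theorem 1 of [1]. It applies to any distortion, including edit distance.

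**Corollary 3.** For every $n$ and every constraint with $X=Y=\Sigma^n$, there is one attack $A^*$ with the following properties.

1. For arbitrary sources, arbitrary weights and every type-based detector, (2) holds with $(n+1)^{k(k-1)}$ replaced by $2\binom{n+k-1}{k-1}$.
2. On each family $\mathcal M_n$, $\mathcal M_n^{r,\varepsilon}$ and $\mathcal H_n^s$, the loss of $A^*$ satisfies the upper bound of Theorem 2 up to a constant factor. Thus $A^*$ attains the exponent of the unrestricted game for every fixed pair of hidden Markov sources.
3. (Neyman–Pearson form.) Let $P_0,P_1$ lie in one of these families, and let $\rho$ be the loss of $A^*$ on it. For every detector $\varphi$ there is a detector $\varphi'$ with
$$\max_A\alpha(\varphi',A)\le\rho\,\alpha(\varphi,A^*),\qquad \max_A\beta(\varphi',A)\le\rho\,\beta(\varphi,A^*).$$

If $B_0=B_1$, one may use $(A_0^*+A_1^*)/2$ under both hypotheses at the cost of a factor 2. The attacker then need not know the hypothesis either.

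Part 1 is elementary. The next proposition shows that its order is optimal. It also shows that dominance against all detectors is impossible, which is why we use (1).

**Proposition 4.** Take Hamming distortion with $0<\Delta_1<1$, uniform $P_1$, and payoff $\beta$. For every attack $A$ there is a type-based detector with
$$\beta(\varphi,A)=O(n^{-(k-1)})\max_{A'}\beta(\varphi,A').$$
There is also a detector with $\beta(\varphi,A)\le e^{-\Omega(n)}$ and $\max_{A'}\beta(\varphi,A')=1$.

Our attacks come from a convex program, and we make no claim about computational efficiency. The lower bound in Theorem 2(a) concerns the worst constraint, and particular constraints may admit a smaller loss.

## 3. Proof of Theorem 1

It suffices to treat finite $H$, since $\kappa_H\le\kappa_\infty$ and we can let $H\to\infty$. Write
$$\kappa_i=\kappa_H(\mathcal P_i),\qquad \kappa=\kappa_0+\kappa_1,\qquad \rho=\Big(1+\frac{2|X|}{H-1}\Big)\kappa.$$
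The set of attacks is compact, and each inequality in (1) defines a closed subset of it. So it suffices to satisfy (1) for a finite set of instances $\mu^\omega$, $\omega\in\Omega$. Discard those with $V=0$ and rescale the others so that $V(\mu^\omega)=1$.

**Step 1: a linear program.** Write $x\sim x'$ if $B_0(x)\cap B_1(x')\ne\emptyset$, and fix a point $y_{xx'}$ in this intersection. Let $\nu$ be the maximum of
$$\min_\omega\sum_{x\sim x'}\min\{\mu_0^\omega(x)a_{xx'},\ \mu_1^\omega(x')b_{xx'}\}$$
over $a,b\ge0$ with $\sum_{x'}a_{xx'}\le1$ for every $x$ and $\sum_xb_{xx'}\le1$ for every $x'$.

Given a maximizer, let $A_0(\cdot|x)$ put mass $a_{xx'}$ on $y_{xx'}$, and let $A_1(\cdot|x')$ put mass $b_{xx'}$ there. Put any remaining mass on admissible outputs. A minimum of sums is at least the sum of the minima, so $R(A;\mu^\omega)\ge\nu$ for all $\omega$. It remains to prove $\nu\ge1/\rho$.

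**Step 2: duality.** After introducing a variable for each minimum, this is a feasible and bounded linear program. Dualize the outer minimum and the budget constraints. Strong duality gives a law on $\Omega$, with expectation $\mathbb E$, and functions $u,v\ge0$ such that
$$\nu=\sum_xu(x)+\sum_{x'}v(x')+\sum_{x\sim x'}\sup_{a,b\ge0}\Big[\mathbb E\min\{\mu_0^\omega(x)a,\mu_1^\omega(x')b\}-u(x)a-v(x')b\Big].$$
Each bracket is positively homogeneous in $(a,b)$, so its supremum, being finite, is zero. Thus $\sum u+\sum v=\nu$, and
$$\mathbb E\min\{\mu_0^\omega(x)a,\mu_1^\omega(x')b\}\le u(x)a+v(x')b\qquad(x\sim x',\ a,b\ge0). \tag{4}$$

Fix $U>\nu$ and add $U/(H-1)$ to every value of $u$ and $v$. Inequality (4) still holds. All values now lie in $[U/(H-1),\,UH/(H-1)]$, and
$$\kappa\Big(\sum u+\sum v\Big)\le\rho U. \tag{5}$$
Define
$$f_\omega(x)=\frac{\kappa_1\mu_0^\omega(x)}{u(x)},\qquad g_\omega(x')=\frac{\kappa_0\mu_1^\omega(x')}{v(x')}.$$
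Taking $a=\kappa_1/u(x)$ and $b=\kappa_0/v(x')$ in (4) gives
$$\mathbb E\min\{f_\omega(x),g_\omega(x')\}\le\kappa\qquad(x\sim x'). \tag{6}$$

**Step 3: from one neighbor to all neighbors.** With empty maxima equal to zero, put
$$g^*_\omega(x)=\max_{x':\,x\sim x'}g_\omega(x'),\qquad f^*_\omega(x')=\max_{x:\,x\sim x'}f_\omega(x).$$
Fix $x$. Apply (3) to $\mathcal P_1$ and the $H$-balanced weight $w(x')=\mathbf 1\{x\sim x'\}/v(x')$. This gives $\chi$, independent of $\omega$, with $\sum\chi\le\kappa_1$ and
$$g^*_\omega(x)\le\sum_{x':\,x\sim x'}\chi(x')g_\omega(x').$$
If $f\ge0$, $g^*>0$ and $0\le g\le g^*$, then $\min\{f,g\}\ge(g/g^*)\min\{f,g^*\}$. Therefore
$$\min\{f_\omega(x),g_\omega^*(x)\}\le\sum_{x':\,x\sim x'}\chi(x')\min\{f_\omega(x),g_\omega(x')\},$$
which also holds trivially when $g^*_\omega(x)=0$. By (6) and the symmetric argument,
$$\mathbb E\min\{f_\omega(x),g^*_\omega(x)\}\le\kappa_1\kappa,\qquad \mathbb E\min\{g_\omega(x'),f^*_\omega(x')\}\le\kappa_0\kappa. \tag{7}$$

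**Step 4: a detector for each instance.** Let $\varphi_\omega(y)=1$ if
$$\max_{x':\,y\in B_1(x')}g_\omega(x')\ \ge\ \max_{x:\,y\in B_0(x)}f_\omega(x),$$
and let $\varphi_\omega(y)=0$ otherwise.

Under hypothesis 0, an input $x$ can be moved to an error only if $f_\omega(x)\le g^*_\omega(x)$. Under hypothesis 1, an input $x'$ can be moved to an error only if $g_\omega(x')\le f^*_\omega(x')$. Hence
$$1=V(\mu^\omega)\le\sum_x\frac{u(x)}{\kappa_1}\min\{f_\omega(x),g^*_\omega(x)\}+\sum_{x'}\frac{v(x')}{\kappa_0}\min\{g_\omega(x'),f^*_\omega(x')\}.$$
Taking expectations and using (7) and (5) gives $1\le\rho U$. Let $U\downarrow\nu$. ∎

## 4. Upper bounds in Theorem 2

### 4.1 Linear dimension: part (d)

We use the maximal-determinant argument for barycentric spanners [11]. Let $h_1,\dots,h_D$ be a basis of $\operatorname{span}\mathcal P$. Given $w$, consider the vectors $w(x)(h_1(x),\dots,h_D(x))$. Among them choose a basis of their span that has maximal volume. Say it is indexed by $x_1,\dots,x_m$, where $m\le D$.

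By Cramer's rule, each of the vectors is a combination of the chosen ones with coefficients in $[-1,1]$. Since $wP\ge0$, we get
$$w(x)P(x)\le\sum_jw(x_j)P(x_j)\qquad\text{for all }x\in X,\ P\in\mathcal P.$$
Thus $\kappa_\infty\le D$, and Theorem 1 gives $\rho^*\le2D$.

A source in $\mathcal H_n^s$ is a linear combination of fixed functions of $x$, one for each monomial that is linear in $\pi$ and has degree $n$ in the $ks^2$ entries of $W$. There are at most $s(n+1)^{ks^2}$ such monomials. ∎

### 4.2 Selection and packing

Fix $\mathcal P$ and $w$, and select pairs $(P_j,x_j)$ greedily. At step $j$, choose $P_j\in\mathcal P$ with
$$\max_xw(x)P_j(x)>e\cdot\max_{i<j}w(x_i)P_j(x_i),$$
and let $x_j$ maximize $wP_j$. The points $x_j$ are distinct and have positive weight, so the process stops, say after $m$ steps.

At that point $\chi=e\cdot\mathbf 1_{\{x_1,\dots,x_m\}}$ satisfies (3) with $\kappa=em$. So it suffices to bound $m$. For $i<j$ we have
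$$w(x_j)P_j(x_j)>e\,w(x_i)P_j(x_i),\qquad w(x_i)P_i(x_i)\ge w(x_j)P_i(x_j). \tag{8}$$

The following lemma uses Minty's change of variables [8].

**Lemma 5.** Let $(\theta_j,t_j)\in\mathbb R^d\times\mathbb R^d$, $1\le j\le m$, satisfy
$$\langle\theta_i-\theta_j,t_i-t_j\rangle\ge1\qquad(i\ne j). \tag{9}$$
Suppose that, in some orthonormal basis, the $l$-th coordinates of the $\theta_j$ lie in an interval of length $a_l>0$ and those of the $t_j$ lie in an interval of length $b_l>0$. Then
$$m\le\prod_{l=1}^d\big(1+\sqrt{d\,a_lb_l}\big).$$

*Proof.* Multiply the $l$-th coordinate of each $\theta_j$ by $\sqrt{b_l/a_l}$, and that of each $t_j$ by the reciprocal. This preserves (9). The points $\theta_j+t_j$ now lie in a box with sides $2\sqrt{a_lb_l}$. They are at mutual distance at least 2, because $|p+q|^2\ge4\langle p,q\rangle$. A half-open cube of side $2/\sqrt d$ contains at most one of them. ∎

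### 4.3 Regular families: the upper bound in (b)

Call a family $\{P_\theta:\theta\in\Theta\}$ of positive laws *regular* if $\Theta\subseteq[0,1]^d$ is convex and, for a constant $L$ and every $x$:

- $\log P_\theta(x)$ is differentiable in $\theta$, with partial derivatives at most $Ln$ in absolute value;
- $\log P_\theta(x)+Ln|\theta|^2/2$ is convex.

The family $\mathcal M_n^{r,\varepsilon}$ is regular with $d=k^r(k-1)$. Indeed, its log-likelihood is a sum of $n$ logarithms of affine functions of the free transition probabilities, and each affine function is at least $\varepsilon$.

Run the selection, with $P_j=P_{\theta_j}$, and set
$$F_j(\theta)=\log\big(w(x_j)P_\theta(x_j)\big)+Ln|\theta|^2/2,\qquad t_j=\nabla F_j(\theta_j).$$
For $i<j$, convexity and (8) give
$$F_j(\theta_j)>1+F_i(\theta_i)+\langle t_i,\theta_j-\theta_i\rangle,\qquad F_i(\theta_i)\ge F_j(\theta_j)+\langle t_j,\theta_i-\theta_j\rangle.$$
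Adding these yields (9). Lemma 5 applies with $a_l=1$ and $b_l=3Ln$. By Theorem 1,
$$\rho^*\le2e\big(1+\sqrt{3dLn}\big)^d.\qquad∎$$

### 4.4 All memoryless sources: the upper bound in (a)

Let $d=k-1$, and let $t(x)\in\mathbb Z^d$ count the occurrences of the first $d$ letters of $\Sigma$ in $x$. Since $R$ and $V$ are continuous in $\mu$, it suffices to treat sources of full support. These are
$$P_\theta(x)\propto e^{\langle\theta,t(x)\rangle},\qquad\theta\in\mathbb R^d.$$

Use Theorem 1 with $H=2k^n+1$. Then $\rho^*\le4\kappa_H$, and $\log H\le C_0n$ for a constant $C_0$.

Run the selection for an $H$-balanced $w$, and put $t_j=t(x_j)$. Taking logarithms in (8) and adding gives (9). In particular, the $t_j$ are distinct. By Lemma 5, only $O(n^{d/2})$ indices have $|\theta_j|\le1$. We now count the others.

**The case $d=1$.** By symmetry, consider only the indices with $\theta_j\ge1$. Relabel them so that $\theta_j$ increases. By (9), the integers $t_j$ increase too. Since $x_j$ maximizes $wP_{\theta_j}$,
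$$\theta_j(t_{j+1}-t_j)\le\log w(x_j)-\log w(x_{j+1}).$$
Summing gives $\sum_j\theta_j(t_{j+1}-t_j)\le C_0n$. After dropping the last index, all $\theta_j$ therefore lie in $[1,C_0n]$.

Only $O(\log n)$ steps have $\theta_{j+1}>2\theta_j$. At each other step, $(\theta_{j+1}-\theta_j)/\theta_j\le2\log(\theta_{j+1}/\theta_j)$. By (9) and Cauchy–Schwarz, the number of these other steps is at most
$$\sum_j\sqrt{\theta_j(t_{j+1}-t_j)}\,\sqrt{\frac{\theta_{j+1}-\theta_j}{\theta_j}}\le\sqrt{2C_0n\log(C_0n)},$$
where the sum runs over those steps. Hence $m=O(\sqrt{n\log n})$.

**The case $d\ge2$.** The argument is inspired by Dudley's approximation of convex bodies [9] and by Andrews' bound on the vertices of lattice polytopes [10]. We use two facts about a nonempty compact convex set $K\subseteq[-2,2]^d$.

- **(F1)** For $0<a\le1$, the boundary $\partial K$ in $\mathbb R^d$ is covered by $O(a^{-(d-1)})$ balls of radius $a$. This is because nearest-point projection from a fixed surrounding sphere onto $\partial K$ is surjective and 1-Lipschitz.
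- **(F2)** If $q\in K$, $|\xi|=1$, and $\langle\xi,q'-q\rangle\le a$ for all $q'\in K$, then $q$ is within distance $a$ of $\partial K$. To see this, move from $q$ in direction $\xi$.

Let $K=\operatorname{conv}\{t(x)/n:w(x)>0\}$. Put $q_j=t_j/n$ and $\xi_j=\theta_j/|\theta_j|$. Since $x_j$ is a maximizer and $w$ is $H$-balanced,
$$\langle\xi_j,q-q_j\rangle\le C_0/|\theta_j|\qquad(q\in K). \tag{10}$$
Set $\Lambda=n^{1/(d+1)}$.

*Indices with $|\theta_j|\ge n/\Lambda$.* By (10), (F1) and (F2), their points $q_j$ lie in $O((n/\Lambda)^{d-1})$ balls of radius $O(\Lambda/n)$. Each ball contains $O(\Lambda^d)$ points of $\mathbb Z^d/n$. So there are $O(n^{d-1}\Lambda)=O(n^{d^2/(d+1)})$ such indices.

*Indices with $\sigma\le|\theta_j|<2\sigma$, where $\sigma\ge1$.* Let $K^+$ be the closed unit neighborhood of $K$. By (10) and (F2), the point $q_j+\xi_j$ is within $C_0/\sigma$ of $\partial K^+$. By (F1), we can split these indices into $O(\sigma^{(d-1)/2})$ groups such that, in each group, the points $q_j+\xi_j$ have diameter $O(\sigma^{-1/2})$.

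Inequality (10) gives $\langle\xi_i-\xi_j,q_i-q_j\rangle\ge-2C_0/\sigma$. Within a group, therefore,
$$|\xi_i-\xi_j|^2+|q_i-q_j|^2=O(1/\sigma).$$
Fix a member $i$ of the group. For any other member $j$,
$$\frac{C_0}{\sigma}\ge\langle\xi_i,q_j-q_i\rangle\ge\langle\xi_j,q_j-q_i\rangle-|\xi_i-\xi_j|\,|q_j-q_i|\ge-O(1/\sigma).$$

Take an orthonormal basis whose first vector is $\xi_i$. Within the group, the coordinate ranges are:

| Coordinate | Range of $\theta_j$ | Range of $t_j$ |
|---|---|---|
| First | $O(\sigma)$ | $O(n/\sigma)$ |
| Each other | $O(\sqrt\sigma)$ | $O(n/\sqrt\sigma)$ |

By Lemma 5, the group has $O(n^{d/2})$ members. Sum over the groups and over the powers of two $\sigma\le n/\Lambda$. Since $d\ge2$, the sum is geometric, and it is
$$O\big(n^{d/2}(n/\Lambda)^{(d-1)/2}\big)=O(n^{d^2/(d+1)}).$$
Finally, $d^2/(d+1)=(k-1)^2/k$. ∎

## 5. Lower bounds in Theorem 2

### 5.1 A constraint that forces both channels to guess

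**Lemma 6.** Let $S\subseteq X$, and let $P^{(1)},\dots,P^{(m)}\in\mathcal P$ give $S$ positive probability. Put $p_j=P^{(j)}(\cdot|S)$ and $G=\sum_j\sqrt{p_j}$. Then
$$\rho^*(\mathcal P)\ge \frac{m^2}{\sum_{x\in S}G(x)^2}.$$

*Proof.* Let $Y=(S\times S)\cup\{*_0,*_1\}$. For $x\in S$, put $B_0(x)=\{x\}\times S$ and $B_1(x)=S\times\{x\}$. For $x\notin S$, put $B_i(x)=\{*_i\}$. The two extra outputs never contribute to $R$.

Choose weights so that the instance $\mu^{ij}$ restricts to $(p_i,p_j)$ on $S$. An informed attacker can make both output measures equal $p_i\otimes p_j$ on $S\times S$. Thus $V(\mu^{ij})\ge1$.

For any attack, the inequality $\min\{a,b\}\le\sqrt{ab}$ and Cauchy–Schwarz give
$$\sum_{i,j}R(A;\mu^{ij})\le\sum_{x,x'\in S}G(x)\sqrt{A_0((x,x')|x)}\;G(x')\sqrt{A_1((x,x')|x')}\le\sum_{x\in S}G(x)^2.$$
For an attack of loss $\rho$, the left side is at least $m^2/\rho$. ∎

### 5.2 Markov sources: the lower bound in (b)

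Let $W,W'$ be transition matrices with parameters $\theta,\theta'$. Give each transition the weight $\sqrt{W(a|z)W'(a|z)}$, which is at least $\varepsilon$. The total weight out of context $z$ is
$$1-\tfrac12\sum_a\big(\sqrt{W(a|z)}-\sqrt{W'(a|z)}\big)^2.$$
This is always at most 1. For some context $z^*$, it is at most $1-c|\theta-\theta'|^2$.

From any context, a path of length $r$ and weight at least $\varepsilon^r$ leads to $z^*$. So the paths of length $r+1$ from any context have total weight at most $1-c\varepsilon^r|\theta-\theta'|^2$. Iterating,
$$\sum_x\sqrt{P_\theta(x)P_{\theta'}(x)}\le e^{-c'n|\theta-\theta'|^2}.$$

Take $S=X$ and a parameter grid of mesh $n^{-1/2}$, which has $m=\Theta(n^{d/2})$ points. Summing the last bound over pairs of grid points gives $\sum_xG(x)^2=O(m)$. Lemma 6 gives $\rho^*=\Omega(n^{d/2})$. ∎

### 5.3 All memoryless sources: the lower bound in (a)

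Let $d=k-1$ and $t^0=(\lfloor n/k\rfloor,\dots,\lfloor n/k\rfloor)\in\mathbb Z^d$. By the usual estimate for type classes, we can fix $\eta>0$ with the following property. Whenever $t\in\mathbb Z^d$ and $|t|\le\eta n$, at least $e^{\eta n}$ sequences have count vector $t^0+t$.

**Lemma 7.** Let $T\subseteq\{t\in\mathbb Z^d:|t|\le\eta n\}$. Let $\psi$ be differentiable at the points of $T$, with $0\le\psi\le\eta n$ on $T$. Put
$$\Gamma(\tau,t)=\psi(t)-\psi(\tau)-\langle\nabla\psi(\tau),t-\tau\rangle.$$
If $\sum_{\tau,t\in T}e^{-\Gamma(\tau,t)/2}\le C|T|$, then $\rho^*(\mathcal M_n)\ge|T|/(16C^2)$.

*Proof.* Let $T'$ consist of those $t\in T$ with $\sum_\tau e^{-\Gamma(\tau,t)/2}\le2C$. Then $|T'|\ge|T|/2$.

For $t\in T'$, choose a set $S_t$ of $\lceil e^{\eta n-\psi(t)}\rceil$ sequences with count vector $t^0+t$. Let $S$ be the union of these sets. For $\tau\in T'$, let $p_\tau$ be the source $P_\theta$ of Section 4.4 with $\theta=\nabla\psi(\tau)$, conditioned on $S$. It is constant on each $S_t$, and
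$$p_\tau(S_t)\le\frac{p_\tau(S_t)}{p_\tau(S_\tau)}\le2e^{-\Gamma(\tau,t)}.$$
Consequently,
$$\sum_{x\in S}G(x)^2=\sum_{t\in T'}\Big(\sum_{\tau\in T'}\sqrt{p_\tau(S_t)}\Big)^2\le8C^2|T'|.$$
Now apply Lemma 6. ∎

**The case $d=1$.** Put $N=n/\log n$ and $\psi(t)=\eta N\log(N/t)$. Let $T$ consist of the points
$$t_j=\lfloor Ne^{-3j/\sqrt N}\rfloor,\qquad 0\le j\le\tfrac16\sqrt N\log N.$$
Before rounding, each is at least $\sqrt N$, so rounding changes its logarithm by at most $2/\sqrt N$. Hence $|\log(t_i/t_j)|\ge|i-j|/\sqrt N$. In particular, $|T|=\Theta(\sqrt{n\log n})$. Also $T\subseteq[1,\eta n]$, and $0\le\psi\le\eta n$ on $T$.

With $\zeta=\log(t_j/t_i)$,
$$\Gamma(t_i,t_j)=\eta N(e^\zeta-1-\zeta)\ge\frac{\eta N}4\min\{\zeta^2,|\zeta|\}\ge\frac\eta4|i-j|.$$
So Lemma 7 applies with a constant $C$, and gives $\rho^*=\Omega(\sqrt{n\log n})$.

**The case $d\ge2$.** Put $\Lambda=n^{1/(d+1)}$, $n_0=\eta n/2$ and $h(t)=|t|^2-n_0^2$. Define
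$$T=\{t\in\mathbb Z^d:n\Lambda\le h(t)\le2n\Lambda\},\qquad\psi(t)=\frac{\eta\,h(t)^2}{4n\Lambda^2}.$$
On $T$ we have $|t|\le\eta n$ and $0\le\psi\le\eta n$. The shell has radius $\Theta(n)$ and thickness $\Theta(\Lambda)$, which tends to infinity. Hence
$$|T|=\Theta(n^{d-1}\Lambda)=\Theta(n^{d^2/(d+1)}).$$

For $\tau,t\in T$, write $z=t-\tau$ and $\zeta=h(t)-h(\tau)=2\langle\tau,z\rangle+|z|^2$. Direct expansion gives
$$\Gamma(\tau,t)=\frac{\eta\,(\zeta^2+2h(\tau)|z|^2)}{4n\Lambda^2}\ge\frac\eta4\Big(\frac{\zeta^2}{n\Lambda^2}+\frac{2|z|^2}{\Lambda}\Big). \tag{11}$$

We must show that $\sum_{\tau,t} e^{-\Gamma(\tau,t)/2}=O(|T|)$. Pairs with $z=0$ contribute $|T|$. Since $\Lambda\le n^{1/3}$, pairs with $|z|>n^{1/4}$ or $|\zeta|>n_0/2$ have $\Gamma=\Omega(n^{1/6})$. There are only polynomially many pairs, so these contribute $o(1)$. Every remaining pair satisfies $|\langle\tau,z/|z|\rangle|\le n_0/3$.

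Fix $z\ne0$ and an integer $l$. Consider the remaining pairs with this $z$ and with $\zeta/(\sqrt n\Lambda)\in[l,l+1)$. Their points $\tau$ lie in a slab orthogonal to $z$, of width $\sqrt n\Lambda/(2|z|)\ge1$. The unit cubes centered at these points therefore lie:

- in a slab orthogonal to $z$ of width $O(\sqrt n\Lambda/|z|)$;
- within distance $n_0/2$ of the hyperplane $z^\perp$;
- in the shell $\{0\le h\le3n\Lambda\}$.

A hyperplane within $n_0/2$ of the origin meets this shell in $(d-1)$-dimensional volume $O(n^{d-2}\Lambda)$. So the number of such $\tau$ is
$$O\Big(n^{d-2}\Lambda\cdot\frac{\sqrt n\Lambda}{|z|}\Big)=O\Big(\frac{|T|\Lambda}{\sqrt n\,|z|}\Big).$$

By (11), the sum over $l$ costs only a constant factor. The remaining pairs thus contribute
$$O\Big(\frac{|T|\Lambda}{\sqrt n}\sum_{z\in\mathbb Z^d\setminus\{0\}}\frac{e^{-\eta|z|^2/(4\Lambda)}}{|z|}\Big)=O\Big(\frac{|T|\Lambda}{\sqrt n}\,\Lambda^{(d-1)/2}\Big)=O(|T|).$$
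The first equality uses $d\ge2$, and the second uses $\Lambda^{d+1}=n$. Lemma 7 completes the proof of (a). ∎

### 5.4 Lower bounds within the original model: part (c)

Let $d=k-1$, and identify each distribution on $\Sigma$ with its first $d$ coordinates. Take $\gamma_0=\gamma_1=1$.

**A permutation-invariant metric.** Fix three disjoint closed cubes $Q_0,Q_1,Q_2$ of positive side in the set of distributions whose letter probabilities are all at least $\varepsilon$. Partition each of $Q_0$ and $Q_1$ into $m=\lfloor c_0\sqrt n\rfloor^d$ equal cubical cells. For a small constant $c_0$, the cube $Q_2$ contains at least $m^2$ types. Assign a distinct type $\tau(I,J)\in Q_2$ to each pair of cells $I\subseteq Q_0$, $J\subseteq Q_1$.

Call two sequences *linked* if, for some $I,J$, one has type $\tau(I,J)$ and the other has type in $I\cup J$. Set $\delta(x,x)=0$, set $\delta=n$ on linked pairs, and set $\delta=2n$ otherwise. This is a permutation-invariant metric. Take $\Delta_0=\Delta_1=1$.

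Draw $P_0$ and $P_1$ independently, with $P_i$ uniform on the cube concentric with $Q_i$ of half its side. Under $P_i$, the input type lies in $Q_i$ except with probability $e^{-\Omega(n)}$.

An informed attacker observes the cell of its own input and samples the other cell from the other source. It then outputs a fixed sequence of type $\tau(I,J)$. Thus $V\ge1-o(1)$, uniformly in $P_0,P_1$.

Now fix any attack. Let $a(J|I)$ be the probability that $A_0$ outputs type $\tau(I,J)$ when its input is a uniform sequence of a uniformly chosen type in $I$. Define $b(I|J)$ in the same way for $A_1$. Then $\sum_Ja(J|I)\le1$ and $\sum_Ib(I|J)\le1$.

By Stirling's formula and Pinsker's inequality, a type $q\in Q_0\cup Q_1$ has probability at most $Cn^{-d/2}e^{-cn|q-P|^2}$ under $P$. Each cell contains $O(n^{d/2})$ types. Inputs with types in $Q_0$ and $Q_1$ can share an output only at the types $\tau(I,J)$. Writing $g_I(P)=e^{-cn\operatorname{dist}(P,I)^2}$, we obtain
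$$R\le e^{-\Omega(n)}+C'\sum_{I,J}\sqrt{g_I(P_0)\,a(J|I)\,g_J(P_1)\,b(I|J)}.$$

The cells have diameter $O(n^{-1/2})$, so $\mathbb E\sqrt{g_I(P_0)}$ and $\mathbb E\sqrt{g_J(P_1)}$ are $O(n^{-d/2})$. By Cauchy–Schwarz, $\sum_{I,J}\sqrt{a(J|I)b(I|J)}\le m$. Hence $\mathbb ER=O(n^{-d}m)=O(n^{-d/2})$, and the loss is $\Omega(n^{d/2})$.

**Hamming distortion.** This is the familiar packing argument from universal coding [12]. Let $P_1$ be uniform and put $a=\sqrt{d\log n/n}$. Choose $m=\Omega((n/\log n)^{d/2})$ sources $P^{(j)}$ in the family, within total variation $\Delta_1/2$ of $P_1$ and at mutual $\ell_\infty$-distance greater than $2a$.

For $P_0=P^{(j)}$, an informed attacker can use a letterwise maximal coupling, abandoning it if it exceeds the budget. This gives $V\ge1-o(1)$.

Let $E_j$ be the set of sequences whose type is within $\ell_\infty$-distance $a$ of $P^{(j)}$. These sets are disjoint, and Hoeffding's inequality gives $P^{(j)}(E_j^c)\le2dn^{-2d}$. For any attack, some $j$ has $(P_1A_1)(E_j)\le1/m$. Since $\Delta_0=0$, that instance has $R\le1/m+2dn^{-2d}$. ∎

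## 6. Proofs of Corollary 3 and Proposition 4

**Proof of Corollary 3.** Let $A^{(0)}$ choose uniformly among the types occurring in $B_i(x)$, and then output an admissible sequence of that type. There are at most $\binom{n+k-1}{k-1}$ types. So, for each input and each type-based detector, $A^{(0)}$ achieves at least $\binom{n+k-1}{k-1}^{-1}$ times the largest possible conditional error probability.

List the families $\mathcal M_n$, $\mathcal H_n^s$ and $\mathcal M_n^{r,\varepsilon}$ with rational $\varepsilon$, in an order independent of $n$. Rational $\varepsilon$ suffices because these families are nested. Let $A^{(j)}$ be an attack of least loss for the $j$-th family, and put
$$A^*=\sum_{j\ge0}2^{-j-1}A^{(j)}.$$
The payoff is linear in the attack and nonnegative, so $\mathcal E(\varphi,A^*;\mu)\ge2^{-j-1}\mathcal E(\varphi,A^{(j)};\mu)$ for every $\varphi$. Parts 1 and 2 follow.

For part 3, let $Z$ be the set of pairs $(a,b)$ such that some detector has $\max_A\alpha\le a$ and $\max_A\beta\le b$. This set is closed, convex and upward closed. Suppose that $\rho\cdot(\alpha(\varphi,A^*),\beta(\varphi,A^*))\notin Z$. Separation gives $\gamma_0,\gamma_1\ge0$ with
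$$\rho\,\mathcal E(\varphi,A^*;\mu)<\min_{(a,b)\in Z}(\gamma_0a+\gamma_1b)=V(\mu).$$
The equality holds because $A_0$ and $A_1$ can be chosen separately. This contradicts (1). ∎

**Proof of Proposition 4.** There are $\Omega(n^{k-1})$ types within total variation $\Delta_1/2$ of the uniform distribution. Each can be reached from the input with probability $1-o(1)$. The given attack outputs one of them with probability only $O(n^{-(k-1)})$. Let the detector decide 0 exactly on that type.

For the second claim, let $b=e^{\Omega(n)}$ be the size of a Hamming ball of radius $n\Delta_1$. Form a random set $D$ by including each sequence independently with probability $p=(n\log k+2)/b$.

The probability that some ball misses $D$ is at most $k^ne^{-pb}=e^{-2}$. By Markov's inequality, $(P_1A_1)(D)\le2p$ with probability at least $1/2$. So some $D$ meets every ball and has $(P_1A_1)(D)\le2p$. Let the detector decide 0 exactly on this $D$. ∎
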